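\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{Result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bSigma}{{\boldsymbol{\Sigma}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bY}{{\boldsymbol{Y}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\MV}{\operatorname{MV}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Alexandrov--Fenchel fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the Alexandrov--Fenchel inequalities for Lorentzian fans: a quasiprojective tropical fan satisfies these inequalities if and only if it has the same divisors, mixed degrees, and convex cone as some Lorentzian fan. This follows from a complete description of the volume polynomials and convex cones of tropical fans and of Lorentzian fans. We then show that the converse cannot be made efficient or geometric. Recognizing the inequalities is coNP-hard, and there is a tropical threefold that satisfies them for all polytopes but is not a sum of linear images of Lorentzian fans. The example rests on a sharp Hodge index bound for tropical threefolds, in which one star fan may be ignored entirely.
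\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of tropical fans on which the Alexandrov--Fenchel inequalities hold. Let $\bSigma=(\Sigma,\omega)$ be a tropical $d$-fan with $d\geq 2$. Write $D(\Sigma)$ for its space of divisors and $\overline K(\Sigma)$ for its cone of convex divisors, and assume that $\Sigma$ is quasiprojective. We call $\bSigma$ an \textbf{AF fan} if
\begin{equation}\tag{AF}
\deg_\bSigma(D_1D_2D_3\cdots D_d)^2\geq\deg_\bSigma(D_1^2D_3\cdots D_d)\,\deg_\bSigma(D_2^2D_3\cdots D_d)
\end{equation}
for all $D_1,\dots,D_d\in\overline K(\Sigma)$. Normal fans of simple polytopes are AF fans \cite{Aleksandrov}, as are Bergman fans of matroids \cite{AHK}.

Ross \cite{Ross} asked which tropical fans have this property and introduced \emph{Lorentzian fans}, for which the inequalities hold on every star fan. He and, independently, Br\"and\'en and Leake \cite{BL} showed that the Lorentzian property amounts to a connectivity condition together with a signature condition on the two-dimensional stars. This gives an effective sufficient condition for (AF). It leaves open how much of the class of AF fans is accounted for by Lorentzian fans, and whether Lorentzian fans obey further inequalities.

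The second question is the tropical form of the realization problem for volume polynomials. For convex bodies and projective varieties, the Alexandrov--Fenchel inequalities are not the only constraints; see \cite{Huh}. Our first result solves the tropical problem completely, with the cone of convex divisors prescribed along with the mixed degrees.

\begin{Result}[Theorem~\ref{thm:realization}]
Let $f$ be a symmetric $d$-linear form on a nonzero finite-dimensional real vector space $E$, and let $C\subseteq E$ be a polyhedral cone with nonempty interior. There is a Lorentzian $d$-fan $\bSigma$ with
\[
(D(\Sigma),\deg_\bSigma,\overline K(\Sigma))\cong(E,f,C)
\]
if and only if $f$ is nonnegative and satisfies (AF) on $C$, and no nonzero vector of $C$ lies in the kernel of $f$.
\end{Result}

Thus a quasiprojective tropical fan is an AF fan exactly when it is numerically indistinguishable from a Lorentzian fan (Corollary~\ref{cor:converse}). One might hope to improve this converse in two ways.

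First, one might look for a practical test for (AF) on the given fan, like the test for the Lorentzian property, which runs in polynomial time. Unless $\mathrm P=\mathrm{NP}$, there is none.

\begin{Result}[Theorem~\ref{thm:hard}]
It is coNP-hard to decide whether a quasiprojective tropical $3$-fan with rational marks and weights is an AF fan.
\end{Result}

Second, one might ask that the Lorentzian model map onto the given fan. A tropical $d$-fan in $V$ assigns a mixed volume to any $d$ polytopes in $V^\vee$, namely the mixed degree of their support functions. These mixed volumes satisfy (AF) whenever the fan is a linear image of a Lorentzian fan. The converse would be a resolution of singularities for fans satisfying (AF). We disprove it by establishing the inequalities on a new class of fans.

\begin{Result}[Corollary~\ref{cor:oneray}, Theorems~\ref{thm:stars} and~\ref{thm:notimage}]
Let $\bSigma$ be a tropical $3$-fan and let $\rho$ be a ray such that $|\Sigma|\setminus\rho$ is connected. If the degree form of the star at every ray other than $\rho$ has one positive eigenvalue, then $\bSigma$ satisfies (AF) for all polytopes. Every tropical $2$-fan occurs, up to refinement, as the star at $\rho$ of such a fan. For a suitable choice of this star, $\bSigma$ is not a sum of linear images of Lorentzian fans.
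\end{Result}

We note the limits of this last result. It is proved only in dimension three. It also concerns support functions of polytopes, and we make no claim about the larger class of locally convex divisors on a fan variety that is used in \cite[Section~7]{Ross}. The first two results use exactly the notion of convexity in \cite{Ross}.

\subsection*{Contents}
Section~\ref{sec:setup} fixes conventions and states the known results that we use. The realization theorem is proved in Section~\ref{sec:realization}, and Section~\ref{sec:hard} applies the same construction to the recognition problem. Section~\ref{sec:index} contains the index bound for tropical threefolds. In Section~\ref{sec:stars}, we construct threefolds with a prescribed star and show that some of them do not come from Lorentzian fans.

\subsection*{Related work}
The closest earlier results are those of \cite{Ross} and \cite{BL}. Section~\ref{sec:realization} combines classical Gale duality with the device of repeating variables, which is a form of the polarization used for Lorentzian polynomials in \cite{BH,BL}. Related realization questions for algebras with Hodge--Riemann relations are studied in \cite{Zeng}. Chin \cite{Chin} proved that real stability and log-concavity of polynomials are coNP-hard, while Lorentzian polynomials of fixed degree can be recognized in polynomial time. The spectral argument in Section~\ref{sec:index} is the Bochner argument of \cite{SvH,CKMS,BL}; our addition is to run it with a reference function that vanishes on a ray. The use of an extremal tropical surface violating the Hodge index theorem as an obstruction is due to Babaee and Huh \cite{BabaeeHuh}. Here such a surface is placed inside a threefold that satisfies the Hodge index theorem for all polytopes.

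\section{Mixed degrees on tropical fans}\label{sec:setup}

This section collects the definitions and facts that we need. We follow \cite[Sections~2 and~6]{Ross}, and numbered references to that paper are to its arXiv version.

\subsection{Weights, divisors, and degrees}
Let $\Sigma$ be a pure simplicial $d$-dimensional fan in a real vector space $V$, not necessarily rational, with a nonzero \textbf{mark} $u_\rho$ on each ray $\rho$. A \textbf{Minkowski $k$-weight} is a function $\omega$ on the $k$-cones such that
\[
\sum_{\sigma\succ\tau}\omega(\sigma)u_{\sigma\setminus\tau}\in\operatorname{span}(\tau)
\]
for every $(k-1)$-cone $\tau$. A \textbf{tropical $d$-fan} $\bSigma=(\Sigma,\omega)$ is such a fan with a positive Minkowski $d$-weight.

The space $D(\Sigma)$ of \textbf{divisors} consists of the piecewise linear functions on $\Sigma$ modulo linear functions. It is spanned by the classes $D_\rho$ of the functions that equal $1$ at $u_\rho$ and $0$ at the other marks. The \textbf{Chow ring} $A^\bullet(\Sigma)$ is generated by the $D_\rho$, subject to the relations $\sum_\rho\phi(u_\rho)D_\rho=0$ for $\phi\in V^\vee$ and to the vanishing of each monomial whose rays do not lie in a common cone. Its degree-$k$ part is spanned by the monomials $D_\sigma=\prod_{\rho\in\sigma(1)}D_\rho$ with $\sigma\in\Sigma(k)$. Minkowski $k$-weights correspond to linear functionals on $A^k(\Sigma)$ by $D_\sigma\mapsto\omega(\sigma)$. The functional of a tropical fan is denoted $\deg_\bSigma$.

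For a cone $\tau$, the \textbf{star} $\bSigma^\tau$ is the tropical fan in $V/\operatorname{span}(\tau)$ formed by the images of the cones containing $\tau$, with the inherited marks and weights. There is a surjection $D\mapsto\overline D$ from $D(\Sigma)$ to $D(\Sigma^\tau)$, and for $k=d-\dim\tau$ we have
\begin{equation}\label{eq:reduction}
\deg_\bSigma(D_\tau D_1\cdots D_k)=\deg_{\bSigma^\tau}(\overline D_1\cdots\overline D_k).
\end{equation}

\subsection{Convexity and the Lorentzian property}
A divisor is \textbf{convex} if, for each cone $\tau$ (including $\{0\}$), it can be written as $\sum z_\rho D_\rho$ with $z_\rho=0$ on the rays of $\tau$ and $z_\rho\geq0$ on all other rays that share a cone with $\tau$. It is \textbf{strictly convex} if these inequalities can be made strict. The two kinds of divisors form cones $\overline K(\Sigma)$ and $K(\Sigma)$. We call $\Sigma$ \textbf{quasiprojective} if $K(\Sigma)\neq\emptyset$, in which case $K(\Sigma)$ is the interior of $\overline K(\Sigma)$. The degree \eqref{eq:reduction} is nonnegative when $D_1,\dots,D_k$ are convex and positive when they are strictly convex.

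The \textbf{index} of a quadratic form is the largest dimension of a subspace on which it is positive definite. For a tropical $2$-fan $\bS$, we write $\ind(\bS)$ for the index of $D\mapsto\deg_\bS(D^2)$. A quasiprojective tropical fan is \textbf{Lorentzian} if, on each star $\bSigma^\tau$ of dimension $k\geq2$, the form $D\mapsto\deg_{\bSigma^\tau}(D^2D_3\cdots D_k)$ has index one for all $D_3,\dots,D_k\in K(\Sigma^\tau)$.

\begin{theorem}[{\cite[Theorem~4.1]{Ross}}]\label{thm:ross}
A quasiprojective tropical $d$-fan $\bSigma$ is Lorentzian if and only if
\begin{enumerate}
\item[\textnormal{(A)}] $|\Sigma^\tau|\setminus\{0\}$ is connected whenever $\dim\tau\leq d-2$, and
\item[\textnormal{(B)}] $\ind(\bSigma^\tau)=1$ whenever $\dim\tau=d-2$.
\end{enumerate}
\end{theorem}

\subsection{Refinements and polytopes}
If two simplicial $d$-fans have the same support, then their spaces of Minkowski $d$-weights are canonically isomorphic, compatibly with positivity and with mixed degrees \cite[Section~6]{Ross}. Hence $\deg_\bSigma$ is defined on arbitrary piecewise linear functions on $|\Sigma|$, by passing to a simplicial refinement. For a polytope $P\subseteq V^\vee$, let $D_P$ be the restriction to $|\Sigma|$ of its support function, and set
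\[
\MV_\bSigma(P_1,\dots,P_d)=\deg_\bSigma(D_{P_1}\cdots D_{P_d})\geq0.
\]
We say that $\bSigma$ \textbf{satisfies (AF) for polytopes} if (AF) holds whenever each $D_i$ has the form $D_{P_i}$.

By a \textbf{projective fan} we mean the normal fan of a full-dimensional simple polytope. Given finitely many polyhedral cones in $V$, there is a projective fan in which each of them is a union of cones: take the barycentric subdivision of an essential hyperplane arrangement containing all of their defining hyperplanes. A projective fan $\Theta$ carries a positive top-dimensional Minkowski weight, unique up to scaling, with degree map $\deg_\Theta$. Its stars are again projective.

\begin{theorem}[\cite{Aleksandrov}; see also \cite{McMullen}]\label{thm:aleksandrov}
Let $\Theta$ be a projective fan of dimension $n\geq2$, and let $c\in K(\Theta)$. Then the form $x\mapsto\deg_\Theta(c^{n-2}x^2)$ on $D(\Theta)$ is nondegenerate of index one.
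\end{theorem}

We also need to know how indices behave under refinement.

\begin{lemma}\label{lem:refine}
The index of a tropical $2$-fan is positive and is unchanged by refinement. If $\bSigma'$ is a simplicial refinement of a tropical $3$-fan $\bSigma$ and $\eta$ is a ray of $\Sigma'$, then
\[
\ind\big((\bSigma')^\eta\big)=\begin{cases}\ind(\bSigma^\eta)&\text{if }\eta\in\Sigma(1),\\1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
A refinement of a $2$-fan is a sequence of stellar subdivisions, and these preserve the index by \cite[Lemma~7.6]{Ross}. Some refinement is a subfan of a projective fan, and so has a divisor of positive square.

If $\eta\in\Sigma(1)$, then $(\bSigma')^\eta$ refines $\bSigma^\eta$, up to a positive scaling of the weights. Otherwise $\eta$ passes through the relative interior of a cone of dimension two or three, and the support of its star is a union of half-planes with a common boundary line. Subdividing each half-plane by a single ray gives a tropical fan of index one by \cite[Lemma~7.7]{Ross}. This fan and the star have a common refinement.
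\end{proof}

\section{The realization theorem}\label{sec:realization}

We now determine which numerical data come from tropical fans and which come from Lorentzian fans.

\begin{definition}
An \textbf{intersection triple} of degree $d\geq2$ is a triple $(E,f,C)$, where $E$ is a nonzero finite-dimensional real vector space, $f$ is a symmetric $d$-linear form on $E$, and $C\subseteq E$ is a polyhedral cone with nonempty interior. A quasiprojective tropical $d$-fan $\bSigma$ \textbf{realizes} the triple if some linear isomorphism $D(\Sigma)\to E$ carries $\deg_\bSigma$ to $f$ and $\overline K(\Sigma)$ onto $C$.
\end{definition}

The cone $\overline K(\Sigma)$ is a finite intersection of linear images of polyhedral cones, so every quasiprojective tropical fan of dimension at least two realizes some triple. Consider the following conditions:
\begin{enumerate}
\item[(N)] $f(v_1,\dots,v_d)\geq0$ for all $v_1,\dots,v_d\in C$;
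\item[(P)] the $(d-1)$-linear form $f(v,-,\dots,-)$ is nonzero for all nonzero $v\in C$;
\item[(H)] the form $f(-,-,v_3,\dots,v_d)$ has index at most one for all $v_3,\dots,v_d\in C$.
\end{enumerate}

\begin{theorem}\label{thm:realization}
An intersection triple is realized by a quasiprojective tropical fan if and only if it satisfies \textnormal{(N)} and \textnormal{(P)}. It is realized by a Lorentzian fan if and only if it satisfies \textnormal{(N)}, \textnormal{(P)}, and \textnormal{(H)}.
\end{theorem}

Two lemmas precede the proof. The first is standard (compare \cite[Section~2]{BL}) and reconciles this statement with the one in the introduction.

\begin{lemma}\label{lem:AFH}
Suppose that $(E,f,C)$ satisfies \textnormal{(N)} and \textnormal{(P)}. Then \textnormal{(H)} holds if and only if $f$ satisfies \textnormal{(AF)} on $C$.
\end{lemma}

\begin{proof}
By (N), a violation of (AF) gives a positive definite $2\times2$ Gram matrix, and hence a violation of (H).

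Conversely, assume (AF). Each interior point of $C$ is a strictly positive combination of any finite generating family of $C$. Since $f\neq0$, it follows from (N) that $f$ is positive on tuples of interior points. Take $h,v_3,\dots,v_d$ in the interior and put $q=f(-,-,v_3,\dots,v_d)$. For $x\in E$ and large $t$, applying (AF) to $h$ and $x+th$ gives $q(h,x)^2\geq q(h,h)q(x,x)$. Thus $q$ is negative semidefinite on the hyperplane $q(h,x)=0$. Having index at most one is a closed condition, so (H) follows.
\end{proof}

The second lemma builds a tropical fan from a list of prospective divisor classes, one for each ray. Let $f$ be a symmetric $d$-linear form on $E\neq0$, and let $(v_i)_{i\in I}$ be a finite family in $E$. For $\tau\subseteq I$, write $v_\tau$ for the list $(v_i)_{i\in\tau}$. Call a $d$-element set $\sigma\subseteq I$ \textbf{positive} if $f(v_\sigma)>0$.

\begin{lemma}\label{lem:gale}
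Suppose that
\begin{enumerate}
\item[(i)] the family spans $E$ after any $2d$ or fewer of its members are deleted;
\item[(ii)] $f(v_{i_1},\dots,v_{i_d})\geq0$ for all $i_1,\dots,i_d\in I$, with repetitions allowed;
\item[(iii)] every index lies in a positive set, and $\{i_1,\dots,i_d\}$ lies in a positive set whenever $f(v_{i_1},\dots,v_{i_d})>0$.
\end{enumerate}
Then there is a tropical $d$-fan $\bSigma$, with rays indexed by $I$ and maximal cones indexed by the positive sets, such that $D_i\mapsto v_i$ defines an isomorphism $D(\Sigma)\to E$ carrying $\deg_\bSigma$ to $f$.
\end{lemma}

\begin{proof}
Let $L\subseteq\R^I$ be the kernel of the surjection $z\mapsto\sum z_iv_i$. Set $V=L^\vee$, and let $u_i\in V$ be the $i$th coordinate function. If $A\subseteq I$ and $|A|\leq2d$, then the projection $L\to\R^A$ is surjective by (i). Hence any $2d$ of the $u_i$ are linearly independent. It follows that the cones spanned by at most $d$ of them are simplicial, and that any two of these cones meet in the face spanned by their common generators.

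Let $\Sigma$ consist of the cones spanned by subsets of positive sets, and put $\omega(\sigma)=f(v_\sigma)$. By (iii), each $u_i$ spans a ray of $\Sigma$, so $D(\Sigma)=\R^I/L\cong E$.

Define a linear functional on the degree-$d$ polynomials in the symbols $D_i$ by
\[
D_{i_1}\cdots D_{i_d}\longmapsto f(v_{i_1},\dots,v_{i_d}).
\]
The linear relations of $A^\bullet(\Sigma)$ are the forms $\sum z_iD_i$ with $z\in L$, and the functional kills their multiples by multilinearity. By (ii) and (iii), it also kills each monomial whose rays do not lie in a common cone. It therefore descends to $A^d(\Sigma)$, where it sends $D_\sigma$ to $\omega(\sigma)$. Thus $\omega$ is a positive Minkowski weight whose degree map is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Suppose that $\bSigma$ realizes $(E,f,C)$. Then (N) holds by Section~\ref{sec:setup}. Convexity at the cone $\{0\}$ shows that a nonzero convex divisor has the form $D=\sum z_\rho D_\rho$ with $z\geq0$ and $z\neq0$. For $h\in K(\Sigma)$, we obtain
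\[
\deg_\bSigma(Dh^{d-1})=\sum_\rho z_\rho\deg_\bSigma(D_\rho h^{d-1})>0,
\]
which proves (P). If $\bSigma$ is Lorentzian, then (H) follows from the definition by taking limits.

Now assume (N) and (P). Choose finitely many nonzero generators of $C$, and let $(v_i)_{i\in I}$ consist of $2d+1$ copies of each. Conditions (i) and (ii) of Lemma~\ref{lem:gale} are immediate. If $f(v_{i_1},\dots,v_{i_d})>0$, then replacing repeated indices by unused copies of the same vectors produces a positive set containing $\{i_1,\dots,i_d\}$. By (P) and (N), every index occurs in such a tuple. This verifies (iii). Let $\bSigma$ be the resulting fan, and identify $D(\Sigma)$ with $E$.

Convexity at $\{0\}$ gives $\overline K(\Sigma)\subseteq C$. On the other hand, for every cone $\tau$, the vectors $v_i$ with $i\notin\tau$ still generate $C$. Hence every point of $C$ is convex and every interior point is strictly convex. So $\bSigma$ is quasiprojective and realizes $(E,f,C)$.

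Finally, assume (H) as well. We check the conditions of Theorem~\ref{thm:ross}. If $|\tau|=d-2$, then \eqref{eq:reduction} and the surjectivity of $D\mapsto\overline D$ show that $\ind(\bSigma^\tau)$ is the index of $f(-,-,v_\tau)$. This is at most one by (H) and at least one by Lemma~\ref{lem:refine}, which proves (B).

For (A), let $\tau$ be a cone with $|\tau|\leq d-2$. Put $h=\sum_{i\in I}v_i$ and
\[
q=f(-,-,v_\tau,h,\dots,h).
\]
We have $q(v_i,v_j)\geq0$ for all $i,j$. Expanding $h$ and using (iii) shows that, for distinct $i,j\notin\tau$, the value $q(v_i,v_j)$ is positive exactly when $\tau\cup\{i,j\}$ is a cone.

Suppose that $|\Sigma^\tau|\setminus\{0\}$ is disconnected. Then the rays of $\Sigma^\tau$ split into nonempty sets $A$ and $B$ with no $2$-cone joining them. Since $\Sigma^\tau$ is pure of dimension at least two, each set contains both rays of some $2$-cone. The vectors $a=\sum_{i\in A}v_i$ and $b=\sum_{i\in B}v_i$ therefore satisfy
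\[
q(a,a)>0,\qquad q(b,b)>0,\qquad q(a,b)=0,
\]
contrary to (H).
\end{proof}

\begin{corollary}\label{cor:converse}
A quasiprojective tropical $d$-fan $\bSigma$ with $d\geq2$ is an AF fan if and only if there is a Lorentzian $d$-fan $\bSigma'$ with
\[
(D(\Sigma),\deg_\bSigma,\overline K(\Sigma))\cong(D(\Sigma'),\deg_{\bSigma'},\overline K(\Sigma')).
\]
\end{corollary}

\begin{proof}
The triple of $\bSigma$ satisfies (N) and (P) by Theorem~\ref{thm:realization}. By Lemma~\ref{lem:AFH}, it satisfies (H) exactly when $\bSigma$ is an AF fan. Now apply the second assertion of Theorem~\ref{thm:realization}.
\end{proof}

\begin{example}
Let $F$ be a Lorentzian polynomial of degree at least two, in the sense of \cite{BH}, in which every variable occurs. Its polar form satisfies (N), (P), and (H) on the nonnegative orthant. Hence $F$ is the volume polynomial of a Lorentzian fan whose cone of convex divisors is exactly that orthant.
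\end{example}

\section{Recognizing AF fans}\label{sec:hard}

In the last section, each vector was repeated many times. If a vector $v_i$ is instead used only once, then convexity at the $i$th ray can cut a piece from the convex cone. We use this to produce a small fan whose convex cone encodes a cube.

A tropical fan is given as input by listing its marks, its maximal cones, and their weights.

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether a quasiprojective tropical $3$-fan with rational marks and weights is an AF fan.
\end{theorem}

\begin{proof}
Let $G$ be a graph with $n\geq2$ vertices and $m$ edges, and let $1\leq k\leq m$. It is NP-complete to decide whether $G$ has a cut with at least $k$ edges \cite{GJS}. We construct a tropical $3$-fan that is an AF fan exactly when there is no such cut.

Let $B:\R^n\to\R^m$ be a signed incidence matrix of $G$. For $a\in\{\pm1\}^n$, the number $|Ba|^2$ is four times the size of the corresponding cut. Set
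\[
\kappa=4k-2,\qquad R=5nk,\qquad\delta=\frac1{2m\kappa}.
\]
Write the elements of $E=\R\oplus\R^n\oplus\R^m\oplus\R$ as $z=(s,x,y,t)$, and put
\[
[z,z']=\langle x,x'\rangle+\langle y,y'\rangle+\kappa tt'.
\]
For $\epsilon>0$, let $f$ be the symmetric trilinear form with
\[
f(z,z,z)=s^3-3\epsilon s[z,z]+6\epsilon t\langle y,Bx\rangle.
\]
Take the following family of vectors, all of which have $s=1$:
\begin{itemize}
\item seven copies of each $(1,\pm e_i\pm e_j,0,0)$, for $1\leq i<j\leq n$;
\item seven copies of each $(1,0,\pm\delta e_j,0)$, for $1\leq j\leq m$, and of each $(1,0,0,\pm\delta)$;
\item one copy of each $(1,\pm Re_i,0,0)$, for $1\leq i\leq n$.
\end{itemize}
The value of $f$ on three members has the form $1+\epsilon g$, where $g$ is rational and independent of $\epsilon$. Choose $\epsilon=(1+\max|g|)^{-1}$, so that all these values are positive.

The vectors that occur seven times span $E$. Hence Lemma~\ref{lem:gale} gives a tropical $3$-fan $\bSigma$ with $D(\Sigma)=E$, in which any three rays span a cone. Its marks are read off from a rational basis of $L$, so it can be constructed in polynomial time. The point $(1,0,0,0)$ is interior to the cone generated by the sevenfold vectors, so it is strictly convex and $\Sigma$ is quasiprojective.

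We need two facts about $\overline K(\Sigma)$. First, a nonzero convex divisor can be scaled to the form $w=(1,x_w,y_w,t_w)$, and then
\begin{equation}\label{eq:box}
x_w\in[-1,1]^n\qquad\text{and}\qquad|y_w|+|t_w|\leq\delta.
\end{equation}
The scaling and the second condition follow from convexity at $\{0\}$. Convexity at the ray indexed by $(1,Re_i,0,0)$ places $w$ in the convex hull of the other members, all of which satisfy $x_i\leq1$. The bound $x_i\geq-1$ is obtained in the same way.

Second, with $\theta=R/(R+n-2)$, we have
\begin{equation}\label{eq:corners}
(1,\theta a,0,0)\in\overline K(\Sigma)\qquad\text{for all }a\in\{\pm1\}^n.
\end{equation}
Convexity at a maximal cone is automatic. At a cone $\tau$ with at most two rays, choose $i<j$ such that no vector $(1,\pm Re_l,0,0)$ with $l\neq i,j$ indexes a ray of $\tau$. Then
\[
(1,\theta a,0,0)=\theta\,(1,a_ie_i+a_je_j,0,0)+\frac\theta R\sum_{l\neq i,j}(1,Ra_le_l,0,0),
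\]
and we may use a copy of the first vector that does not belong to $\tau$. This proves \eqref{eq:corners}.

Differentiating the cubic and completing the square gives
\[
f(w,z,z)=\big(s-\epsilon[w,z]\big)^2-\epsilon\,G_w(x,y,t),
\]
where
\begin{align*}
G_w&=H_w+\epsilon[w,z]^2-2t_w\langle y,Bx\rangle-2t\langle y_w,Bx\rangle,\\
H_w&=|x|^2+|y-tBx_w|^2+\big(\kappa-|Bx_w|^2\big)t^2.
\end{align*}
Thus $f(w,-,-)$ has index one exactly when $G_w$ is positive semidefinite. By Lemma~\ref{lem:AFH}, $\bSigma$ is an AF fan exactly when this holds for all convex $w$ with first coordinate one.

Suppose that $a$ defines a cut with at least $k$ edges, and take $w=(1,\theta a,0,0)$. Since $\theta^2\geq1-2n/R>1-1/(2k)$, we find
\[
G_w(0,Bx_w,1)=\kappa-\theta^2|Ba|^2<0.
\]
So $\bSigma$ is not an AF fan.

Suppose instead that every cut has fewer than $k$ edges, and let $w$ satisfy \eqref{eq:box}. The convex function $|Bx|^2$ attains its maximum on the cube at a vertex, so $|Bx_w|^2\leq\kappa-2$. Consequently,
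\[
|x|^2+|y|^2+t^2\leq|x|^2+2|y-tBx_w|^2+(2\kappa-3)t^2\leq\kappa H_w.
\]
Using $|Bx|\leq2m|x|$, we obtain
\[
\big|2t_w\langle y,Bx\rangle+2t\langle y_w,Bx\rangle\big|\leq2m\delta\big(|x|^2+|y|^2+t^2\big)\leq H_w.
\]
Hence $G_w\geq0$, and $\bSigma$ is an AF fan.
\end{proof}

\section{An index bound for tropical threefolds}\label{sec:index}

We now allow the fan structure to vary and consider all polytopes at once. The next result bounds the failure of the Hodge index theorem on a tropical threefold by its failure on the stars, with one star omitted from the count.

\begin{theorem}\label{thm:index}
Let $\bSigma$ be a tropical $3$-fan in $V$, and let $\rho$ be a ray such that $|\Sigma|\setminus\rho$ is connected. For every polytope $P\subseteq V^\vee$, the form $D\mapsto\deg_\bSigma(D^2D_P)$ on the space of all piecewise linear functions on $|\Sigma|$ has index at most
\[
1+\sum_{\eta\in\Sigma(1)\setminus\{\rho\}}\big(\ind(\bSigma^\eta)-1\big).
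\]
\end{theorem}

\begin{proof}
Denote the displayed bound by $1+e$, and let $W$ be a finite-dimensional space of piecewise linear functions on which the form is positive definite.

Choose a projective fan $\Theta$ such that the support function of $P$ is linear on its cones, a subfan of $\Theta$ refines $\Sigma$, and the functions in $W$ are linear on the cones of that subfan. By Lemma~\ref{lem:refine}, replacing $\Sigma$ by the subfan does not change $e$. Adding to $P$ a small dilate of a polytope with normal fan $\Theta$ preserves positive definiteness on $W$. We may therefore assume that $\Sigma\subseteq\Theta$ and that $\Theta$ is the normal fan of $P$.

Translate $P$ so that the origin lies in the relative interior of the facet with outer normal $u_\rho$. Then
\[
D_P=\sum_\eta z_\eta D_\eta,\qquad\text{where }z_\rho=0\text{ and }z_\eta>0\text{ for }\eta\neq\rho.
\]
For $x\in\R^{\Sigma(1)}$, write $D(x)=\sum x_\eta D_\eta$, and define symmetric matrices $Q$ and $Q_\eta$ by
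\[
Q(x,y)=\deg_\bSigma\big(D(x)D(y)D_P\big),\qquad Q_\eta(x,y)=\deg_\bSigma\big(D(x)D(y)D_\eta\big).
\]
Then $Q=\sum_{\eta\neq\rho}z_\eta Q_\eta$ and $Q_\eta(x,z)=(Qx)_\eta$. Since $D_P$ is strictly convex, the numbers
\[
m_\eta=Q_\eta(z,z)=(Qz)_\eta
\]
are positive. For the same reason, an off-diagonal entry of $Q$ is positive if its two rays span a cone; it is zero otherwise.

By \eqref{eq:reduction}, the index of $Q_\eta$ is $\ind(\bSigma^\eta)$. Splitting off the positive direction $z$ shows that the form
\[
x\longmapsto Q_\eta(x,x)-\frac{(Qx)_\eta^2}{m_\eta}
\]
has index $\ind(\bSigma^\eta)-1$, so it is nonpositive on a subspace of that codimension. Let $U$ be the intersection of these subspaces over all $\eta\neq\rho$. Then $U$ has codimension at most $e$, and
\begin{equation}\label{eq:bochner}
Q(x,x)\leq\sum_{\eta\neq\rho}\frac{z_\eta}{m_\eta}(Qx)_\eta^2\qquad\text{for all }x\in U.
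\end{equation}

On the hyperplane $H=\{x\mid x_\rho=0\}$, define an inner product and an operator $A$ by
\[
\langle x,y\rangle=\sum_{\eta\neq\rho}\frac{m_\eta}{z_\eta}x_\eta y_\eta,\qquad(Ax)_\eta=\frac{z_\eta}{m_\eta}(Qx)_\eta.
\]
We have $\langle x,Ay\rangle=Q(x,y)$, so $A$ is self-adjoint, and we have $Az=z$. The off-diagonal entries of $A$ are nonnegative. Because $|\Sigma|\setminus\rho$ is connected, the graph of rays and $2$-cones remains connected when $\rho$ is deleted, so $A$ is irreducible. Applying the Perron--Frobenius theorem to $A$ plus a large multiple of the identity shows that $1$ is the largest eigenvalue of $A$ and that it is simple.

Inequality \eqref{eq:bochner} says that $\langle x,(A-A^2)x\rangle\leq0$ on $U\cap H$. The same expression is positive definite on the span of the eigenvectors with eigenvalues in $(0,1)$. That span therefore has dimension at most $e$, and $Q$ has index at most $1+e$ on $H$.

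Finally, subtracting a linear function makes any piecewise linear function vanish at $u_\rho$ without changing its mixed degrees. Hence $\dim W\leq1+e$.
\end{proof}

\begin{corollary}\label{cor:oneray}
Let $\bSigma$ be a tropical $3$-fan and let $\rho$ be a ray such that $|\Sigma|\setminus\rho$ is connected. If $\ind(\bSigma^\eta)=1$ for every ray $\eta\neq\rho$, then $\bSigma$ satisfies \textnormal{(AF)} for polytopes.
\end{corollary}

\begin{proof}
If $P_1,P_2,P_3$ violated (AF), then $D\mapsto\deg_\bSigma(D^2D_{P_3})$ would be positive definite on the plane spanned by $D_{P_1}$ and $D_{P_2}$.
\end{proof}

\begin{example}[The bound is sharp]
Let $\bS$ be a tropical $2$-fan, and let $\bSigma$ be its product with the complete fan in $\R$. The two rays of the second factor both have star $\bS$. The support of every other ray's star is a union of half-planes with a common boundary, so that star has index one. Taking $\rho$ in the second factor, the bound in Theorem~\ref{thm:index} equals $\ind(\bS)$. It is attained when $P$ is a unit segment in the dual of the second factor, because $\deg_\bSigma(D^2D_P)=\deg_\bS(D^2)$ for each divisor $D$ pulled back from $\bS$. In particular, one cannot omit two stars from the count.
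\end{example}

\section{Threefolds with a prescribed star}\label{sec:stars}

For Corollary~\ref{cor:oneray} to give new examples, its hypotheses must not force the star at $\rho$ to have index one. In fact, they impose no condition on that star.

\subsection{The construction}

\begin{theorem}\label{thm:stars}
For every tropical $2$-fan $\bS$, there are a tropical $3$-fan $\bSigma$ and a ray $\rho$ satisfying the hypotheses of Corollary~\ref{cor:oneray} such that $\bSigma^\rho$ is a refinement of $\bS$. In particular, $\bSigma$ satisfies \textnormal{(AF)} for polytopes.
\end{theorem}

Geometrically, $\bSigma$ will be the sum of $\bS\times\R$ and a large multiple of a tropical modification that avoids the upward vertical ray.

\begin{proof}
Enlarging the ambient space $V$ of $\bS$ if necessary, assume that $n=\dim V\geq3$. After a refinement, $\bS$ is supported on a subfan of a projective fan $\Theta$ in $V$. Extend its weight by zero to $\Theta(2)$, and let $s:A^2(\Theta)\to\R$ be the associated functional. Fix a strictly convex piecewise linear function $c$ on $\Theta$, and use the same letter for its class.

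Let $\widetilde\Theta$ be the image, under the map $(v,t)\mapsto(v,t+c(v))$, of the product of $\Theta$ with the complete fan in $\R$. This is a simplicial fan in $V\times\R$. Its rays are marked by $(u_\eta,c(u_\eta))$ for $\eta\in\Theta(1)$, and by $(0,\pm1)$. Call the last two rays $\rho_\pm$ and their divisors $D_\pm$. The relations in the Chow ring are those of $\Theta$ together with
\[
D_+D_-=0\qquad\text{and}\qquad D_-=c+D_+.
\]
Consequently,
\[
A^\bullet(\widetilde\Theta)=A^\bullet(\Theta)[D_+]\big/(D_+^2+cD_+),\qquad A^3(\widetilde\Theta)=A^3(\Theta)\oplus D_+A^2(\Theta).
\]
For $N>0$, consider the functional on $A^3(\widetilde\Theta)$ given by
\[
\alpha+D_+\beta\longmapsto N\deg_\Theta(c^{n-3}\alpha)+s(\beta).
\]
For $\sigma\in\Theta(3)$ and $\tau\in\Theta(2)$, its values on $D_\sigma$, $D_\tau D_-$, and $D_\tau D_+$ are, respectively,
\[
N\deg_\Theta(c^{n-3}D_\sigma)>0,\qquad N\deg_\Theta(c^{n-2}D_\tau)+s(D_\tau)>0,\qquad s(D_\tau)\geq0.
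\]
The $3$-cones of positive weight and their faces thus form a tropical $3$-fan $\bSigma$, with the same rays as $\widetilde\Theta$ and with this functional as its degree map. The star of $\bSigma$ at $\rho=\rho_+$ is $\bS$. Every ray other than $\rho_\pm$ shares a cone with $\rho_-$, so $|\Sigma|\setminus\rho$ is connected.

It remains to compute the indices of the other stars. Each divisor has the form $D=x+yD_+$ with $x\in D(\Theta)$ and $y\in\R$. At $\rho_-$, we have
\[
\deg_\bSigma(D_-D^2)=N\deg_\Theta(c^{n-2}x^2)+s(x^2).
\]
By Theorem~\ref{thm:aleksandrov}, the first summand is nondegenerate of index one on $D(\Theta)$. The sum therefore has index one for large $N$.

At the ray indexed by $\eta\in\Theta(1)$, we have
\[
\deg_\bSigma(D_\eta D^2)=N\deg_{\Theta^\eta}(\overline c^{\,n-3}\overline x^2)+2y\,s(D_\eta x)-y^2s(D_\eta c).
\]
The first summand is nondegenerate of index one on $D(\Theta^\eta)$, again by Theorem~\ref{thm:aleksandrov}. If $\eta$ is not a ray of $\bS$, then the other summands vanish. If it is, then $s(D_\eta c)>0$ by strict convexity. Completing the square in $y$ splits off a negative square and leaves
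\[
N\deg_{\Theta^\eta}(\overline c^{\,n-3}\overline x^2)+\frac{s(D_\eta x)^2}{s(D_\eta c)}.
\]
The class $D_\eta x$ depends only on $\overline x$, so this is a form on $D(\Theta^\eta)$, and it has index one for large $N$. There are finitely many rays, so a single $N$ works for all of them.
\end{proof}

\subsection{A threefold that does not come from Lorentzian fans}
We say that a tropical $3$-fan $\bSigma$ in $V$ is a \textbf{sum of images} of tropical $3$-fans $\bY_1,\dots,\bY_r$ in spaces $V_1,\dots,V_r$ if there are linear maps $\pi_k:V_k\to V$ such that
\begin{equation}\label{eq:images}
\MV_\bSigma(P_1,P_2,P_3)=\sum_{k=1}^r\MV_{\bY_k}(\pi_k^\vee P_1,\pi_k^\vee P_2,\pi_k^\vee P_3)
\end{equation}
for all polytopes $P_1,P_2,P_3\subseteq V^\vee$. By the projection formula, this holds whenever $\bSigma$ is the sum of the pushforwards of the $\bY_k$ as a tropical cycle.

\begin{theorem}\label{thm:notimage}
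There is a tropical $3$-fan in $\R^7$ that satisfies \textnormal{(AF)} for polytopes but is not a sum of images of Lorentzian $3$-fans.
\end{theorem}

The proof requires a $2$-fan of index greater than one whose Minkowski weight is unique up to scaling. Babaee and Huh \cite{BabaeeHuh} constructed an example in $\R^4$. The following one is quick to verify by hand.

\begin{example}\label{ex:fano}
Index the standard basis vectors $e_p$ of $\R^7$ by the points of the Fano plane, and work in $\R^7/\R(1,\dots,1)$. For each point $p$ and each line $\ell$, set
\[
u_p=e_p,\qquad u_\ell=-\sum_{q\in\ell}e_q.
\]
Let $S$ consist of the $21$ cones spanned by $u_p$ and $u_\ell$ with $p\in\ell$, together with their faces. For $a,b>0$, the smallest coordinates of $au_p+bu_\ell$ are those indexed by $\ell\setminus\{p\}$, and this pair determines $\ell$ and $p$. On the rays, the smallest coordinate occurs six or three times. So the relative interiors of the cones are disjoint, and $S$ is a fan. The relations
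\[
\sum_{\ell\ni p}u_\ell=-2u_p,\qquad\sum_{p\in\ell}u_p=-u_\ell
\]
show that the constant weight $1$ makes $S$ a tropical fan $\bS$.

Modulo any mark, the only linear relation among its three neighbors is that their sum vanishes. Since the incidence graph is connected, every Minkowski $2$-weight on $S$ is constant. Moreover, the first relation gives $\deg_\bS(D_p^2)=2$, while $D_pD_q=0$ for $p\neq q$. Hence $\ind(\bS)\geq7$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:notimage}]
Apply Theorem~\ref{thm:stars} to the fan $\bS$ of Example~\ref{ex:fano}. We obtain a tropical $3$-fan $\bSigma$ in a seven-dimensional space $V$ that satisfies (AF) for polytopes, and a ray $\rho$ whose star refines $\bS$. Suppose that \eqref{eq:images} holds with each $\bY_k$ Lorentzian.

We first arrange compatible fan structures. Choose a projective fan $\Xi$ in $V$ in which every cone of $\Sigma$, and the image of every cone of every $Y_k$, is a union of cones. Replace $\Sigma$ by the subfan of $\Xi$ that refines it.

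Refine $Y_k$ by the cones $\sigma\cap\pi_k^{-1}(\gamma)$, where $\sigma\in Y_k$ and $\gamma\in\Xi$. The image $\pi_k(\sigma)\cap\gamma$ of such a cone is a convex union of faces of $\gamma$, and hence is a face of $\gamma$. Now triangulate without adding rays. Then $\pi_k$ maps each cone of $Y_k$ into a cone of $\Xi$, and it maps each ray either onto a ray or to zero. By Lemma~\ref{lem:refine}, the star at every ray of $Y_k$ still has index one.

For each ray $\xi$ of $\Xi$, we now have
\[
\pi_k^*D_\xi=\sum_{\eta\in Y_k(1),\ \pi_k(\eta)=\xi}a_\eta D_\eta\qquad\text{with all }a_\eta>0.
\]
Since $\Xi$ is projective, each piecewise linear function on it is a difference of support functions of polytopes. Thus \eqref{eq:images} extends to these functions by multilinearity. For $x,x'\in D(\Xi)$, it gives
\begin{equation}\label{eq:split}
\deg_\bSigma(D_\rho\,x\,x')=\sum_\eta a_\eta B_\eta(x,x'),\qquad B_\eta(x,x')=\deg_{\bY_k}(D_\eta\cdot\pi_k^*x\cdot\pi_k^*x'),
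\end{equation}
where the sum runs over all $k$ and all rays $\eta$ of $Y_k$ that map onto $\rho$. By \eqref{eq:reduction}, each $B_\eta$ has index at most one.

Let $\xi,\xi'$ be distinct rays of $\Xi$ other than $\rho$. Expanding the pullbacks writes $B_\eta(D_\xi,D_{\xi'})$ as a positive combination of degrees of products of three distinct ray divisors, so it is nonnegative. By \eqref{eq:split}, it must vanish unless $\rho,\xi,\xi'$ span a cone of $\Sigma$. Also, $B_\eta$ annihilates linear functions. Applying this to the linear functions that vanish on $\rho$ gives, for every ray $\xi$ of the star $\Sigma^\rho$,
\begin{equation}\label{eq:balance}
B_\eta(D_\xi,D_\xi)\,\overline u_\xi+\sum_{\xi'\neq\xi,\rho}B_\eta(D_\xi,D_{\xi'})\,\overline u_{\xi'}=0\qquad\text{in }V/\R u_\rho.
\end{equation}

Thus the off-diagonal entries of $B_\eta$ form a nonnegative Minkowski $2$-weight on $\Sigma^\rho$. This star refines $S$, so its Minkowski $2$-weights form a one-dimensional space. The entries are therefore $\lambda_\eta$ times the weights of $\bSigma^\rho$, for some $\lambda_\eta\geq0$. Equation \eqref{eq:balance} determines the diagonal entries from the others. Hence the matrix of $B_\eta$ on the rays of $\Sigma^\rho$ is $\lambda_\eta$ times the matrix of the degree form of $\bSigma^\rho$.

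By \eqref{eq:split}, some $\lambda_\eta$ is positive. For this $\eta$, the form $B_\eta$ has index at least $\ind(\bSigma^\rho)=\ind(\bS)\geq7$, a contradiction.
\end{proof}

\begin{thebibliography}{CKMS19}

\bibitem[AHK18]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz.
\newblock Hodge theory for combinatorial geometries.
\newblock \emph{Ann. of Math. (2)}, 188:381--452, 2018.

\bibitem[Ale37]{Aleksandrov}
A.~D. Aleksandrov.
\newblock Zur Theorie der gemischten Volumina von konvexen K\"orpern II.
\newblock \emph{Mat. Sbornik N.S.}, 2:1205--1238, 1937.

\bibitem[BH17]{BabaeeHuh}
F.~Babaee and J.~Huh.
\newblock A tropical approach to a generalized Hodge conjecture for positive currents.
\newblock \emph{Duke Math. J.}, 166:2749--2813, 2017.

\bibitem[BH20]{BH}
P.~Br\"and\'en and J.~Huh.
\newblock Lorentzian polynomials.
\newblock \emph{Ann. of Math. (2)}, 192:821--891, 2020.

\bibitem[BL23]{BL}
P.~Br\"and\'en and J.~Leake.
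\newblock Lorentzian polynomials on cones.
\newblock arXiv:2304.13203, 2023.

\bibitem[Chi24]{Chin}
T.~Chin.
\newblock Real stability and log concavity are coNP-hard.
\newblock Preprint, 2024.

\bibitem[CKMS19]{CKMS}
D.~Cordero-Erausquin, B.~Klartag, Q.~Merigot, and F.~Santambrogio.
\newblock One more proof of the Alexandrov--Fenchel inequality.
\newblock \emph{C. R. Math. Acad. Sci. Paris}, 357:676--680, 2019.

\bibitem[GJS76]{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock \emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem[Huh26]{Huh}
J.~Huh.
\newblock Volume polynomials.
\newblock arXiv:2601.13249, 2026.

\bibitem[McM93]{McMullen}
P.~McMullen.
\newblock On simple polytopes.
\newblock \emph{Invent. Math.}, 113:419--444, 1993.

\bibitem[Ros23]{Ross}
D.~Ross.
\newblock Lorentzian fans.
\newblock arXiv:2304.13176, 2023.

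\bibitem[SvH19]{SvH}
Y.~Shenfeld and R.~van Handel.
\newblock Mixed volumes and the Bochner method.
\newblock \emph{Proc. Amer. Math. Soc.}, 147:5385--5402, 2019.

\bibitem[Zen26]{Zeng}
X.~Zeng.
\newblock Inequalities for intersection numbers from Hodge--Riemann relations.
\newblock arXiv:2611.17841, 2026.

\end{thebibliography}

\end{document}
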